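# Monotone Learning at Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner is *monotone* if its expected risk never increases with the sample size, for any distribution. Bousquet, Daniely, Kaplan, Mansour, Moran and Stemmer showed that every classification learner can be made monotone at an additive cost of order $\sqrt{\log n/n}$. They left open the optimal rate of monotone PAC learning. We determine it: monotone learners attain the optimal agnostic, realizable and first-order rates, and the fast rates under Massart and Tsybakov noise. We also monotonize learners for every bounded loss with a totally bounded action space. Monotonicity can nevertheless be impossible. For a class of VC dimension two, every monotone proper learner has error one, at all sample sizes, on some realizable distribution.

## 1. Introduction

Let $\ell:\mathcal A\times\mathcal Y\to[0,1]$ be a loss. For a predictor $h:\mathcal X\to\mathcal A$ and an example $z=(x,y)$, write $\ell(h,z)=\ell(h(x),y)$ and $L(h)=\mathbb E_{z\sim D}\,\ell(h,z)$. A *randomized predictor* maps $x$ to a distribution on actions, and its loss is the average loss.

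Learners may be randomized, and all maps are assumed measurable. Let $L_A(n)$ be the expected risk of a learner $A$ given $n$ i.i.d. examples. The learner is **monotone** if $L_A(n+1)\le L_A(n)$ for every $n\ge1$ and every $D$.

### Previous results

Devroye, Györfi and Lugosi [5, Problem 6.16] asked whether a universally consistent classifier can be monotone. Pestov [14] constructed one. Viering, Mey and Loog [17] raised the question for general learning problems, and showed in [9] that empirical risk minimization (ERM) can be non-monotone.

The best general result I know of is due to Bousquet et al. [1]. For the 0–1 loss with finitely many labels, they turn any learner $A$ into a monotone learner $M$ with
$$L_M(n)\le L_A(m)+O\big(\sqrt{\log n/n}\big),\qquad n/30-1\le m\le n.$$
They write: "We leave the exploration for the optimal monotone PAC learning rate to future work." Their bound loses a logarithm in the agnostic case. In the realizable case it gives $\sqrt{\log n/n}$ in place of $1/n$. They also express the hope that their framework will be useful for other losses.

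For general bounded losses, Mhammedi [12] obtains fast rates with monotonicity in high probability, or in expectation up to an additive error. Sellke and Yin [15] prove exact monotonicity of maximum likelihood in several well-specified parametric families.

### New results

Throughout, $C$ denotes an absolute constant that may change between occurrences. In Theorems 1–3, the bounds hold for $n\ge20$, and $m$ is the largest power of $4$ not exceeding $n/5$. Thus $m>n/20$. The learner $M$ uses $A$ only as a black box.

**Theorem 1 (optimal rates).** For the 0–1 loss with any finite number $k\ge2$ of labels, every learner $A$ can be turned into a monotone learner $M$ such that, for all $D$,
$$\sqrt{L_M(n)}\le\sqrt{L_A(m)}+C/\sqrt n .$$
There is also a version $\bar M$ that outputs a randomized classifier $\bar h$ and has the same learning curve. For every $\delta\in(0,1/2]$, with probability at least $1-\delta$,
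$$\sqrt{L(\bar h)}\le\sqrt{L(h)}+C\sqrt{\ln(1/\delta)/n},$$
where $h$ is the output of $A$ on a block of $m$ examples.

The additive cost is therefore $O(\sqrt{L_A(m)/n}+1/n)$, independently of $k$. Applying the theorem to known learners gives the following expected excess risks, up to constants. Here $d\ge1$ is the VC dimension (the DS dimension in the last row) and $L_{\mathcal H}$ is the best risk in the class.

| Setting and base learner | Monotone rate from [1] | Monotone rate from Theorem 1 |
|---|---|---|
| Agnostic, ERM | $\sqrt{(d+\log n)/n}$ | $\sqrt{d/n}$ |
| Realizable, [7] | $d/n+\sqrt{\log n/n}$ | $d/n$ |
| First-order, [11] | $\sqrt{L_{\mathcal H}d/n}+d/n+\sqrt{\log n/n}$ | $\sqrt{L_{\mathcal H}d/n}+d/n$ |
| Realizable multiclass, [13] | $d/n+\sqrt{\log n/n}$ | $d/n$ |

Each entry in the last column is the rate of the base learner, which is optimal even without monotonicity (see [5, Ch. 14] and [11, 13]). This settles the question of [1]. The learner $\bar M$ also retains the optimal dependence on $\delta$.

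**Theorem 2 (low noise).** Consider binary classification, and fix $B\ge1$ and $\beta\in(0,1]$. Every $A$ can be turned into a learner $M$ that is monotone for all distributions and has the following property. Let $f^*$ be a Bayes classifier, with risk $L^*$. If
$$\Pr(g(x)\ne f^*(x))\le B\,(L(g)-L^*)^\beta\quad\text{for all classifiers }g,$$
then
$$L_M(n)-L^*\le 8\,(L_A(m)-L^*)+C(B/n)^{1/(2-\beta)}.$$

The last term is the parametric rate under this condition. Hence the rates of Tsybakov [16] and Massart–Nédélec [10] are retained with no additional logarithm.

**Theorem 3 (general losses).** Suppose that for each $i\ge1$ there is a set $\mathcal A_i$ of at most $2^i$ actions such that every action $a$ can be rounded to some $a'\in\mathcal A_i$ with $\sup_y|\ell(a,y)-\ell(a',y)|\le\omega_i$. Then every $A$ can be turned into a monotone $M$ with
$$L_M(n)\le L_A(m)+C\min_{i\ge1}\big(\omega_i+\sqrt{i/n}\big).$$

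With $k$ actions the cost is $O(\sqrt{\log k/n})$. Whenever $\omega_i\to0$, consistency is preserved. This covers regression on $[0,1]$ with squared, absolute or quantile loss.

A learner for a class is *proper* if it always outputs a member of the class.

**Theorem 4 (limits).** Let $\mathcal H_{\mathbb F}$ be the class of indicators of non-vertical lines in $\mathbb F^2$, which has VC dimension two.

(a) For every monotone proper learner $M$ of $\mathcal H_{\mathbb R}$, there is a realizable distribution with $L_M(n)=1$ for all $n\ge1$.

(b) Let $q\ge32$ be prime and $n\ge1$. Every monotone proper learner of $\mathcal H_{\mathbb F_q}$ has, on some distribution, expected excess risk at least $\min\{1/4,\sqrt{\ln(q/2)/(64n)}\}$.

In particular, no ERM for $\mathcal H_{\mathbb R}$ is monotone, however it breaks ties. Section 5 also shows that Theorem 3 cannot extend to all bounded losses, and that its $\sqrt{\log k/n}$ cost is optimal.

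### Method

Our calibration step resembles the *modeling-then-calibration* idea of Dette, Liu and Yu [4]. In reliability set estimation, they freeze an untrusted model and calibrate one scalar on separate data, using an observable surrogate for the decision risk. They show that calibration cannot increase risk at the population level, and that its statistical cost is that of a one-dimensional problem.

Our scalar is the mixing weight between a predictor and a complementary predictor, and our surrogate is a coin. Because the problem is one-dimensional, it has a uniformly most powerful test. This yields exact finite-sample monotonicity in the amount of calibration data.

The outer structure comes from [1]: use geometrically growing blocks, compare old and new predictors, and withhold some accuracy to pay for later mistaken switches. The new step is how accuracy is withheld. We run the optimal test on a **random number of examples**. The law of this number makes the withheld accuracy small enough to preserve optimal rates, yet large enough to pay for mistakes.

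## 2. Calibration

We use the following facts about the mean $\hat\mu$ of $N$ i.i.d. $[0,1]$-valued variables with expectation $\mu$:
$$\Pr\big(\pm(\sqrt{\hat\mu}-\sqrt\mu)\ge t\big)\le e^{-Nt^2},\qquad \mathbb E(\sqrt{\hat\mu}-\sqrt\mu)^2\le 1/N. \tag{1}$$
The first holds for either sign and all $t\ge0$, by the Chernoff–Hoeffding bound and $\mathrm{kl}(a\|b)\ge(\sqrt a-\sqrt b)^2$. The second follows from $(\sqrt{\hat\mu}-\sqrt\mu)^2\le(\hat\mu-\mu)^2/\mu$.

### 2.1 Pairs and their test

Fix a randomized predictor $u$, the *baseline*. A *pair* consists of randomized predictors $f,f^-$ and a level $\alpha\in(0,1/2]$ such that
$$\alpha\,\ell(f,z)+(1-\alpha)\,\ell(f^-,z)=\ell(u,z)\quad\text{for all }z.$$
We denote the pair by $f$. We treat two cases together. In each, an example yields a coin $W$.

* **Case C (classification).** The loss is 0–1, $u$ is uniform on the $k$ labels, $f$ is a classifier, $f^-(x)$ is uniform on the labels other than $f(x)$, and $\alpha=1/k$. Put $W=\mathbf 1\{f(x)=y\}$, $p_0=\alpha$ and $\Lambda=1$.
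* **Case G (general).** The loss takes values in $[1/2,1]$ and the pair is arbitrary. Given $z$, let $W$ be Bernoulli with mean $(1+\ell(u,z)-\ell(f,z))/2$. Put $p_0=1/2$, and let $\Lambda$ be any number at least $2+\ln(1/\alpha)$.

In both cases $L(u)\ge1/2$. Define
$$\gamma=L(u)-L(f),\qquad \underline L=\underline L(f)=\min\{L(f),L(f^-)\},\qquad V=L(u)-\underline L .$$
Then $V=\gamma$ if $\gamma\ge0$, and $V=\alpha|\gamma|/(1-\alpha)$ otherwise. In particular, $\alpha|\gamma|\le V\le|\gamma|\le 1$. Also, $\mathbb EW-p_0$ equals $\gamma$ in Case C and $\gamma/2$ in Case G.

Let $T_j$ be the randomized binomial test of $\mathbb EW=p_0$ that rejects for large $W_1+\dots+W_j$ and has size exactly $\alpha$. The test $T_0$ rejects with probability $\alpha$. Let $q_j$ be the rejection probability of $T_j$ under $D$.

By the Neyman–Pearson lemma [8, §§3.2, 3.4], $T_j$ is optimal among tests based on $j$ coins, in two senses:

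* if $\gamma>0$, it maximizes the rejection probability among tests of size at most $\alpha$;
* if $\gamma<0$, it minimizes the rejection probability among tests of size exactly $\alpha$.

Output $f$ if $T_j$ rejects, and $f^-$ otherwise. The expected risk is $L(u)-\gamma(q_j-\alpha)/(1-\alpha)$. For $\gamma\ne0$ this equals $L(u)-VH(j)$, where
$$H(j)=\frac{q_j-\alpha}{1-\alpha}\quad(\gamma>0),\qquad H(j)=\frac{\alpha-q_j}{\alpha}\quad(\gamma<0).$$
We have $H(0)=0$ and $H\le1$. Since a test may ignore its last coin, optimality shows that $H$ is nondecreasing.

**Lemma 5.** If $\gamma\ne0$, then
$$\sum_{j\ge0}(1-H(j))\le \frac{9\Lambda}{V^2},\qquad \frac\alpha5\min\{1,V\sqrt j\}\le H(j)\le\alpha^{-5/2}V\sqrt j .$$

*Proof.* From the coins we can generate i.i.d. signs $\sigma_i\in\{-1,1\}$ with mean $\gamma$, which are symmetric under the null hypothesis. In Case G take $\sigma_i=2W_i-1$. In Case C draw $\sigma_i$ with conditional mean $W_i-\alpha$.

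*The sum.* We compare $T_j$ with simpler tests, using Hoeffding's inequality and $\sum_{j\ge1}e^{-jx}\le1/x$.

* If $\gamma<0$, reject with probability $2\alpha$, $\alpha$ or $0$ according as $\sum_{i\le j}\sigma_i$ is positive, zero or negative. This test has size $\alpha$. Hence $1-H(j)=q_j/\alpha\le2e^{-j\gamma^2/2}$, and the sum is at most $5/\gamma^2$.
* If $\gamma>0$ in Case C, reject when $\sum_{i\le j}W_i\ge j(\alpha+\gamma/2)$. By Chebyshev's inequality, the size is at most $4\alpha/(j\gamma^2)$. So $1-H(j)\le2e^{-j\gamma^2/2}$ for $j\ge4/\gamma^2$, and the sum is at most $9/\gamma^2$.
* If $\gamma>0$ in Case G, reject when $\sum_{i\le j}\sigma_i\ge j\gamma/2$. Both error probabilities are at most $e^{-j\gamma^2/8}$. So $1-H(j)\le2e^{-j\gamma^2/8}$ for $j\ge8\ln(1/\alpha)/\gamma^2$, and the sum is at most $(8\ln(1/\alpha)+17)/\gamma^2$.

Each of these bounds is at most $9\Lambda/V^2$.

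*Upper bound on $H$.* The relative entropy of one coin from the null is at most $(\mathbb EW-p_0)^2/(p_0(1-p_0))\le2\gamma^2/\alpha$. Pinsker's inequality gives $|q_j-\alpha|\le|\gamma|\sqrt{j/\alpha}$. Now use $H(j)\le|q_j-\alpha|/\alpha$ and $|\gamma|\le V/\alpha$.

*Lower bound on $H$.* For $j\ge1$, put $\nu=\min\{j,\lfloor\gamma^{-2}\rfloor\}$ and $t=\nu^{-1/2}$. Consider the test that rejects with probability $\alpha(1+\sin(t\sum_{i\le\nu}\sigma_i))$. It has size $\alpha$. The expectation of the sine is the imaginary part of $(\cos t+\mathrm i\gamma\sin t)^\nu$.

This complex number has modulus at least $(1-\frac1{2\nu})^\nu\ge\frac12$. Its argument $\nu\arctan(\gamma\tan t)$ has the sign of $\gamma$. By concavity of $\arctan$ and convexity of $\tan$, the absolute value of the argument lies between $|\gamma|\sqrt\nu$ and $|\gamma|\sqrt\nu\tan1<\pi/2$. Optimality of $T_j$ therefore gives
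$$H(j)\ge|q_j-\alpha|\ge\frac{\alpha|\gamma|\sqrt\nu}{\pi}\ge\frac{\alpha}{\pi\sqrt2}\min\{1,|\gamma|\sqrt j\}.\qquad\blacksquare$$

### 2.2 A random amount of calibration data

To *calibrate a pair at size $r$*, first choose a number $Q\in[0,1]$ by one of the two rules below. Then draw $J\in\{0,\dots,r\}$ with
$$\Pr(J<j\mid Q)=\tfrac15\big(\sqrt{Qj/r}+4j/r\big),\qquad1\le j\le r.$$
Run $T_J$ on fresh examples, and output $f$ or $f^-$ accordingly.

* **Adaptive rule.** $Q$ is the smaller of the empirical risks of $f$ and $f^-$ on $r$ separate examples. For the analysis, put $b=\sqrt{\underline L/r}$.
* **Scheduled rule.** $Q=rb_r^2$, for a fixed sequence with $0<b_r\le r^{-1/2}$ and $b_{4r}\le b_r/2$. Put $b=b_r$.

Calibration uses at most $2r$ examples. Write $\rho_r(f)$ for its expected risk, and set
$$\Phi=L(u)-\rho_r(f),\qquad I=\rho_r(f)-\rho_{4r}(f),\qquad s=b+1/r .$$
The improvement $I$ is what will pay for mistaken switches.

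**Lemma 6.** Under either rule:

(a) $\underline L\le\rho_r(f)\le L(u)$, and $\rho_r(f)-\underline L\le3b\sqrt\Lambda+\min\{V,9\Lambda/(rV)\}\le6\sqrt{\Lambda/r}$.

(b) $I\ge s\Phi/10$.

(c) $I\ge\alpha^7\min\{\Phi,s\}/2000$.

*Proof.* If $\gamma=0$, all the risks equal $L(u)$ and the claims are trivial, with the minimum in (a) read as zero. Assume $\gamma\neq0$.

Let $F_r(j)=\Pr(J<j)$ and $\varphi(j)=b\sqrt j+j/r$. Under the adaptive rule, (1) and Jensen's inequality give $\sqrt{\underline L}-2/\sqrt r\le\mathbb E\sqrt Q\le\sqrt{\underline L}$. Thus, under either rule and for $1\le j\le r$,
$$\tfrac15\big(b\sqrt j+2j/r\big)\le F_r(j)\le\varphi(j),\qquad F_{4r}(j)\le\tfrac15\big(b\sqrt j/2+j/r\big).$$
So $F_r(j)-F_{4r}(j)\ge\varphi(j)/10$ in this range. For $j>r$ we have $F_{4r}(j)\le F_r(j)=1\le\varphi(j)$.

By Lemma 5, $H$ is the distribution function of an integer variable $\tau\ge1$ with $\mathbb E\tau\le9\Lambda/V^2$. Take $\tau$ independent of $J$. Then
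$$\rho_r(f)-\underline L=V\Pr(J<\tau)=V\,\mathbb EF_r(\tau).$$
Since $F_r(\tau)\le b\sqrt\tau+\min\{1,\tau/r\}$, Jensen's inequality gives (a). The same identity gives
$$\Phi\le VH(r),\qquad I\ge\tfrac V{10}\,\mathbb E[\varphi(\tau)\mathbf 1\{\tau\le r\}].$$
Since $\varphi(\tau)\ge s$, part (b) follows.

For (c), let $j_0$ be the least integer with $H(j_0)\ge H(r)/2$. Then $\Pr(j_0\le\tau\le r)\ge H(r)/2$. Together with Lemma 5, this gives
$$I\ge VH(r)\varphi(j_0)/20,\qquad V\sqrt{j_0}\ge\alpha^{5/2}H(r)/2 .$$

If $V\sqrt r\ge1$, use $H(r)\ge\alpha/5$ and $\varphi(j_0)\ge s\sqrt{j_0}$ to get $I\ge\alpha^{9/2}s/1000$.

If $V\sqrt r<1$, then $H(r)\ge\alpha V\sqrt r/5$. Hence $\varphi(j_0)\ge j_0/r\ge\alpha^7/100$, and $I\ge\alpha^7\Phi/2000$. ∎

The next lemma puts (a) on the square-root scale. It also strengthens (c), which is needed to remove the dependence on $k$.

**Lemma 7.** Use the adaptive rule. Let $w=\max\{\alpha,V,r^{-1/2}\}$ in Case C and $w=\alpha$ in Case G. Then
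$$\sqrt{\rho_r(f)}\le\sqrt{\underline L}+6\sqrt{\Lambda/r},\qquad I\ge w^7\min\{\Phi,s\}/2000 .$$

*Proof.* Let $\varepsilon=\sqrt{\Lambda/r}$. If $V\ge1/4$, the minimum in Lemma 6(a) is at most $36\varepsilon^2$. Otherwise $\underline L\ge1/4$, and the minimum is at most $3\varepsilon\le6\varepsilon\sqrt{\underline L}$. So $\rho_r(f)\le\underline L+9\varepsilon\sqrt{\underline L}+36\varepsilon^2$, which proves the first claim.

If $w=\alpha$, the second claim is Lemma 6(c). Otherwise we are in Case C, and we use Lemma 6(b). If $w\le12/\sqrt r$, then $I\ge\Phi/(10r)\ge w^2\Phi/1440$. If $w>12/\sqrt r$, then $w=V$ and $\Phi\ge V-6/\sqrt r\ge w/2$, so $I\ge ws/20$. Since $w\le1$, both bounds suffice. ∎

## 3. Proofs of Theorems 1 and 3

This section uses the adaptive rule. Fix $K=10^4$.

### 3.1 The switching step

Let $f$ be the current pair and $h$ a new pair, with $\Lambda$ valid for both. Take $N=4r$ fresh examples, write $\hat L$ for empirical risk, and put $\varepsilon=\sqrt{\Lambda/N}$. Set $f'=h$ if
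$$\sqrt{\hat L(h)}+K\varepsilon\le\min\Big\{\sqrt{\hat L(f)},\sqrt{\hat L(f^-)}\Big\},$$
and set $f'=f$ otherwise.

**Lemma 8.** We have $\mathbb E\rho_N(f')\le\rho_r(f)$ and $\sqrt{\mathbb E\rho_N(f')}\le\sqrt{L(h)}+(K+9)\varepsilon$.

*Proof.* The quantities $\alpha,V,\Phi,I,s,w$ refer to $f$ at size $r$. Let $P$ be the probability of switching, and let $\Delta=\rho_N(h)-\rho_r(f)$. Then
$$\mathbb E\rho_N(f')-\rho_r(f)=P\Delta-(1-P)I,\qquad \Delta\le\Phi. \tag{2}$$
Since $I\ge0$, we may assume $\Delta>0$ for the first claim. It then suffices to show that $P\le1/2$ and $P\Delta\le I/2$.

*The size of the harm.* Let $g\in\{f,f^-\}$ have risk $\underline L(f)$. Define $x$ by
$$\sqrt{L(h)}+6\varepsilon=\sqrt{L(g)}+x\varepsilon .$$
Lemma 7 gives $\sqrt{\rho_N(h)}\le\sqrt{L(g)}+x\varepsilon$, while $\rho_r(f)\ge L(g)$. Hence $x>0$ and $\Delta\le2x\varepsilon\sqrt{L(g)}+x^2\varepsilon^2$. Together with $\Delta\le\Phi$, this yields
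$$\Delta\le(1+x)^2\Lambda\min\{\Phi,s\}. \tag{3}$$

*The probability of the harm.* Put $y=(K-6+x)/2\ge4997$. A switch requires
$$\sqrt{\hat L(g)}-\sqrt{L(g)}\ge y\varepsilon\quad\text{or}\quad\sqrt{L(h)}-\sqrt{\hat L(h)}\ge y\varepsilon. \tag{4}$$
So $P\le2e^{-y^2\Lambda}$ by (1). We claim that
$$P\le2e^{-y/130}\,w^7/\Lambda. \tag{5}$$
In Case G, this follows from $y^2\Lambda\ge y+8\Lambda$ and $e^{-8\Lambda}\le\alpha^7/\Lambda$.

In Case C, we first show that $P\le2e^{-y/(65w)}$. This is immediate if $w>1/12$, so suppose $w\le1/12$. We have
$$\varepsilon\le w/2,\qquad 1-L(g)=\alpha+V\le2w,\qquad L(g)-L(h)\le12\varepsilon\le6w .$$
Thus $g$ and $h$ both have risk at least $1-8w\ge1/4$, and their losses have variance at most $8w$. Each event in (4) therefore requires a one-sided deviation of an empirical risk by at least $y\varepsilon/2$. By Bernstein's inequality, each has probability at most
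$$\exp\Big(-\frac{y^2/4}{16w+yw/6}\Big)\le e^{-y/(65w)} .$$
Now (5) follows from $y/(65w)\ge y/130+7/w$ and $e^{-1/w}\le w$.

*Paying for the harm.* Combine (3), (5), Lemma 7 and $1+x\le2y$ to get
$$P\Delta\le16000\,y^2e^{-y/130}I\le I/2 .$$
Also $P\le1/2$ by (5). This proves the first claim.

*Accuracy.* Let $\Xi$ be the sum of $|\sqrt{\hat L}-\sqrt L|$ over $f$, $f^-$ and $h$. Whether or not we switch,
$$\sqrt{\underline L(f')}\le\sqrt{L(h)}+K\varepsilon+\Xi. \tag{6}$$
By (1), $(\mathbb E\,\Xi^2)^{1/2}\le3\varepsilon$. Lemma 7 and Minkowski's inequality give the second claim. ∎

### 3.2 The learner

Fix an initial pair $f_0$. Stage $t\ge1$ has two steps.

1. Run $A$ on $4^t$ new examples, and turn its output into a pair $h_t$.
2. Apply the switching step to $f_{t-1}$ and $h_t$ with $N=4^t$ further examples. Call the result $f_t$.

Given $n<5$ examples, $M$ outputs $u$. Otherwise, let $t\ge0$ be the largest integer with $5\cdot4^t\le n$. The learner runs stages $1,\dots,t$, and then calibrates $f_t$ at size $4^t$ on fresh examples. This uses at most $(8/3+2)4^t\le n$ examples, and
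$$L_M(n)=\mathbb E\rho_{4^t}(f_t).$$

Apply Lemma 8 conditionally on $(f_{t-1},h_t)$. It shows that these expectations are nonincreasing in $t$. Since also $\rho_1(f_0)\le L(u)$, the learner is monotone.

For $n\ge20$ we have $t\ge1$ and $m=4^t$. Lemma 8 and Minkowski's inequality give
$$\sqrt{L_M(n)}\le\sqrt{\mathbb EL(h_t)}+(K+9)\sqrt{\Lambda/m}. \tag{7}$$

In Case C, this is the first part of Theorem 1. The output can be an ordinary classifier: replace $f^-$ by a uniformly random nonzero cyclic shift of the labels of $f$, and replace $u$ by a uniformly random constant. This leaves the expected risk unchanged.

### 3.3 The high-probability bound

Let $\bar M$ output the mixture of $f_t$ and $f_t^-$ obtained by averaging over $J$ and the randomization of the test. Its learning curve equals that of $M$.

Put $\lambda=\ln(8/\delta)$, and let $\underline L$ and $\gamma$ refer to $f_t$. By (1) and (6), with probability at least $1-7e^{-\lambda}$,
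$$\sqrt{\underline L}\le\sqrt{L(h_t)}+C\sqrt{\lambda/m},\qquad\sqrt Q\le\sqrt{\underline L}+\sqrt{\lambda/m}.$$
If $\gamma=0$, then $L(\bar h)=\underline L$ and we are done.

Otherwise let $S_j=\sum_{i\le j}W_i$. Apply Ville's maximal inequality to Hoeffding's supermartingale with parameter $4|\gamma|$. With probability at least $1-e^{-\lambda}$,
$$\operatorname{sign}(\gamma)(S_j-j\alpha)\ge j|\gamma|/2-\lambda/(4|\gamma|)\quad\text{for all }j .$$
For $j\ge j^*:=\lceil16\lambda/\gamma^2\rceil$, the right side is at least $\sqrt j$.

Under the null hypothesis, Chebyshev's inequality gives $\Pr(|S_j-j\alpha|\ge\sqrt j)<\alpha\le1-\alpha$. So $T_j$ always rejects when $S_j\ge j\alpha+\sqrt j$, and never rejects when $S_j\le j\alpha-\sqrt j$. On our event, it therefore picks the better member of the pair for all $j\ge j^*$.

The two members differ in risk by at most $2|\gamma|$, and $j^*\le17\lambda/\gamma^2$. Hence
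$$L(\bar h)-\underline L\le2|\gamma|\Pr(J<j^*\mid Q)\le2\sqrt{\frac{17Q\lambda}m}+2\min\Big\{|\gamma|,\frac{17\lambda}{m|\gamma|}\Big\}.$$
Either $|\gamma|\ge1/4$ or $\underline L\ge1/4$. In both cases the right side is at most $C(\sqrt{\underline L\lambda/m}+\lambda/m)$. Thus $\sqrt{L(\bar h)}\le\sqrt{\underline L}+C\sqrt{\lambda/m}$, which completes the proof of Theorem 1. ∎

### 3.4 Proof of Theorem 3

Replace $\ell$ by $(1+\ell)/2$, so that Case G applies. For every $x$, let
$$u(x)=\sum_{i\ge1}2^{-i}\,\mathrm{Unif}(\mathcal A_i).$$
If $h$ takes values in $\mathcal A_i$, then $u(x)$ gives mass at least $\alpha=4^{-i}$ to $h(x)$. Removing mass $\alpha$ from $h(x)$ and renormalizing defines $h^-(x)$. This makes $h$ a pair.

Let $i_t$ minimize $\omega_i+2^{-t}\sqrt i$. Adding the optimality inequalities for $t$ and $t+1$ shows that $i_{t+1}\ge i_t$.

Take $f_0$ constant with value in $\mathcal A_1$. At stage $t$, round the output of $A$ to $\mathcal A_{i_t}$ and use $\Lambda=2+i_t\ln4$. Each pair keeps its own level $\alpha$, and this $\Lambda$ is valid for every pair seen so far. Section 3.2 therefore applies.

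Rounding costs at most $\omega_{i_t}$. Since risks are at most one, (7) gives $L_M(n)\le L_A(m)+C(\omega_{i_t}+\sqrt{i_t/m})$. Finally, use $m>n/20$. ∎

The surrogate loss of [4] has two actions, and its risk differs from their decision risk by a constant. So any reliability set estimator can be made monotone in decision risk at cost $O(n^{-1/2})$.

## 4. Proof of Theorem 2

We are in Case C with $k=2$, so $f^-=1-f$. Use the learner of Section 3.2 with the scheduled rule
$$b_r=\min\{r^{-1/2},(8B/r)^{1/(2-\beta)}\}$$
and the following switching step.

For $N=4r$, put $a=b_N$ and $\eta=1/(Na)$. Then $\eta\le1/2$. For $g\in\{f,1-f\}$, let
$$\xi_i^g=\ell(g,z_i)-\ell(h,z_i),\qquad U^g=\frac1N\sum_{i=1}^N\big(\xi^g_i-\eta(\xi_i^g)^2\big).$$
Switch to $h$ if $U^g\ge Ka$ for both choices of $g$.

### Monotonicity

Relation (2) still holds, and we may again assume $\Delta>0$. Let $g$ be the better of $f$ and $1-f$, and put $\theta=L(h)-L(g)$.

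As in the analysis of Prod [3], we use $e^{v-v^2}\le1+v$ for $|v|\le1/2$. It gives $\mathbb Ee^{\eta NU^g}\le(1-\eta\theta)^N\le e^{-\theta/a}$. By Markov's inequality,
$$P\le e^{-K-\theta/a}. \tag{8}$$

Suppose first that $1/2-L(h)\ge\eta/4$. Lemma 6(a) gives $\rho_N(h)\le L(h)+39a$. Hence $\Delta\le\theta+39a$, and $P\le e^{39-K-\Delta/a}$.

Suppose instead that $1/2-L(h)<\eta/4$. Exactly one of $f$ and $1-f$ disagrees with $h$ at each point, so
$$U^f+U^{1-f}=1-2\hat L(h)-\eta .$$
A switch therefore requires $L(h)-\hat L(h)\ge\eta/4+Ka$. With $\zeta=\eta\sqrt N$, Hoeffding's inequality gives $P\le e^{-K-\zeta^2/8}$.

Lemma 6(a) gives $\Delta\le\theta+6/\sqrt N$, so
$$\Delta/a\le\theta/a+6\zeta\le\theta/a+\zeta^2/8+72.$$
Taking the geometric mean of the last bound on $P$ and (8), we get $P\le e^{36-K-\Delta/(2a)}$.

In both cases $P\le e^{39-K-\Delta/(2a)}\le1/2$. Moreover, $\Delta\le\Phi$ and $\Delta e^{-\Delta/(2a)}\le a\le s$. Lemma 6(c) with $\alpha=1/2$ then gives
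$$P\Delta\le e^{39-K}\min\{\Phi,s\}\le I/2 .$$
By (2), $M$ is monotone. This argument made no assumption on $D$.

### The rate

Now assume the noise condition. Write $e(g)=L(g)-L^*$ and $e_f=\underline L(f)-L^*$. Every classifier $g$ satisfies
$$\eta\Pr(g\ne f^*)\le e(g)/8+a. \tag{9}$$
Indeed, if $a=N^{-1/2}$, then $\eta=a$. Otherwise $\eta B=a^{1-\beta}/8$, and $a^{1-\beta}e(g)^\beta\le a+e(g)$.

Suppose that $e_f\ge4e(h)+8(K+2)a$. For each $g\in\{f,1-f\}$, inequality (9) gives
$$\eta\,\mathbb E(\xi^g)^2\le(e(g)+e(h))/8+2a\le e(g)/3 .$$
Consequently,
$$\mathbb EU^g-Ka\ge\big(1-\tfrac14-\tfrac13-\tfrac18\big)e(g)\ge\frac{e(g)}4,\qquad\operatorname{Var}U^g\le\frac{9\,\mathbb E(\xi^g)^2}{4N}\le a\,e(g).$$
By Chebyshev's inequality, we keep $f$ with probability at most $32a/e_f$. So $\mathbb Ee_{f'}\le e(h)+32a$.

If instead $e_f<4e(h)+8(K+2)a$, use $e_{f'}\le\max\{e_f,e(h)\}$. In all cases,
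$$\mathbb Ee_{f'}\le4e(h)+8(K+2)a. \tag{10}$$

It remains to bound the cost of calibration. Let $V=1/2-\underline L(f')$. If $V\ge\eta/2$, then $9/(NV)\le18a$. If $V<\eta/2$, apply (9) to $g=1-f^*$. This gives $2V<\eta\le(V+e_{f'})/4+a$, so $V\le e_{f'}+a$.

In either case, Lemma 6(a) gives $\rho_N(f')-L^*\le2e_{f'}+21a$. Combining this with (10) at the last stage yields
$$L_M(n)-L^*\le8(L_A(m)-L^*)+Cb_m .$$
Since $b_m\le160(B/n)^{1/(2-\beta)}$, the theorem follows. ∎

## 5. Proof of Theorem 4

One example does not identify a line. Monotonicity therefore forces the learner to almost never output that line when it is harmful. But finite samples cannot perfectly distinguish a harmful line from a useful one. Lines over finite fields were used in a related way for private learning by Feldman and Xiao [6].

For a line $\Gamma$, let $D_{\Gamma,p}$ draw $x$ uniformly from $\Gamma$ and draw $y\sim\mathrm{Bernoulli}(p)$ independently. Over $\mathbb R$, draw $x$ from the segment of $\Gamma$ whose first coordinate lies in $[0,1]$.

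The indicator of a line $\Gamma'$ has risk $p+(1-2p)\Pr(x\in\Gamma')$. Let $O_n(\Gamma,p)$ be the probability that a fresh $x$ lies on the line output by $M$ after $n$ examples. Monotonicity gives
$$O_n(\Gamma,p)\le O_1(\Gamma,p)\qquad\text{for }p<1/2. \tag{11}$$

**(a)** Draw the slope and intercept of $\Gamma$ independently and uniformly from $[0,1]$. Given one example, the slope almost surely has a non-atomic conditional law. So $M$ outputs $\Gamma$ with probability zero. Distinct lines share at most one point, and hence some $\Gamma$ has $O_1(\Gamma,1/4)=0$.

By (11), $O_n(\Gamma,1/4)=0$ for all $n\ge1$. The measure $D_{\Gamma,1}^n$ is absolutely continuous with respect to $D_{\Gamma,1/4}^n$, so $O_n(\Gamma,1)=0$ as well. Under $D_{\Gamma,1}$, the learner therefore has risk one, while the indicator of $\Gamma$ has risk zero.

**(b)** Let $\varepsilon=\min\{1/4,\sqrt{\ln(q/2)/(64n)}\}$, and draw $\Gamma$ uniformly. Given one example, $\Gamma$ is uniform among $q$ lines. So the output equals $\Gamma$ with probability at most $1/q$. Any other line covers at most a $1/q$ fraction of $\Gamma$. By (11), some $\Gamma$ therefore has $O^-:=O_n(\Gamma,\frac12-\varepsilon)\le2/q$.

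Let $O^+=O_n(\Gamma,\frac12+\varepsilon)$. By the data-processing inequality,
$$O^+\ln(q/2)-\ln2\le\mathrm{kl}(O^+\|O^-)\le n\,\mathrm{kl}\big(\tfrac12+\varepsilon\,\big\|\,\tfrac12-\varepsilon\big)\le16n\varepsilon^2\le\tfrac14\ln(q/2).$$
Since $q\ge32$, we get $O^+\le1/2$. The excess risk under $D_{\Gamma,1/2+\varepsilon}$ is $2\varepsilon(1-O^+)\ge\varepsilon$. ∎

**Consequences for general losses.** Take $\mathcal X$ to be a single point. Let the actions be the lines, let the labels be the pairs (point, bit), and let the loss be the classification error of the line. Every learner for this problem is a proper learner of lines, and ERM has excess risk $O(n^{-1/2})$.

Part (a) thus gives a uniformly learnable problem with bounded loss that has no consistent monotone learner. Part (b) uses $k=q^2$ actions. It shows that the cost $\sqrt{\log k/n}$ in Theorem 3 is optimal up to a constant, for large $k$ and $n\ge\log k$.

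## 6. Scope

The constants are not optimized. As in [1], the learners are randomized, and Theorem 1 assumes finitely many labels. The high-probability bound is for randomized classifiers. The learner in Theorem 2 takes $(B,\beta)$ as input, although it is monotone whether or not these values are correct. We do not address distribution-dependent rates faster than $1/n$.
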